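\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\CC{\mathbb C}\def\FF{\mathbb F}\def\PP{\mathbb P}\def\ZZ{\mathbb Z}
\def\fg{{\mathfrak g}}\def\ft{{\mathfrak t}}\def\fe{{\mathfrak e}}
\def\ff{{\mathfrak f}}\def\fm{{\mathfrak m}}\def\fS{{\mathfrak S}}
\def\fsl{{\mathfrak{sl}}}\def\fso{{\mathfrak{so}}}
\def\cO{{\mathcal O}}\def\cA{{\mathcal A}}\def\cP{{\mathcal P}}
\def\cX{{\mathcal X}}\def\cH{{\mathcal H}}\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}\def\cR{{\mathcal R}}
\DeclareMathOperator{\Emb}{Emb}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DR}{DR}\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Fix}{Fix}
\newcommand\rem{{\medskip\noindent {\em Remark}.}\hspace{2mm}}

\begin{document}
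\title{Universal formulas for nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every nilpotent orbit of a simply laced simple Lie algebra
belongs to a series defined over the whole of Vogel's plane: for each
Bala--Carter label, one rational function of Vogel's parameters counts
the $\FF_q$-rational nilpotent elements with that label in all the types
$A$, $D$, $E$. We prove the same for the degrees of the almost characters
attached to arbitrary tensor constructions on the reflection
representation and on the set of roots. These functions are defined
without any Lie algebra. They are $K$-theoretic Thom polynomials of plane
curve singularities, with Vogel's parameters as the weights of a torus.
The exceptional series is the case of curves with a triple tangent, and
its formulas keep a geometric meaning at infinitely many values of the
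parameter $a$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Landsberg, Manivel and Westbury \cite{LMW} arranged twenty nonzero
nilpotent orbits of each of $\fe_6,\fe_7,\fe_8$ into series, indexed by
$a=2,4,8$. They found in the tables of \cite{carter} that the numbers of
$\FF_q$-points of these orbits, and the degrees of the associated
unipotent characters, are built from factors $q^\ell-1$, with $\ell$ in a
short list of linear functions of $a$. They also singled out a few orbits
whose dimensions are universal in the sense of Vogel \cite{vog}. In this
paper we prove a universality theorem for all nilpotent orbits, and we
identify the source of these linear functions.

Let $\fg$ be a simply laced simple Lie algebra of rank $r$, with Cartan
subalgebra $\ft$, root system $\Phi$, Weyl group $W$, degrees
$d_1,\dots,d_r$ and Coxeter number $h$. We write its Vogel parameters as
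$(\alpha,\beta,\gamma)=(-2,2u,2v)$, so that $h=2(u+v-1)$; they are listed
in \S\ref{curves}. Let $\cR$ be the ring obtained from
$\CC[q^{\pm1},X^{\pm1},Y^{\pm1}]$ by inverting $1-q^i$, $1-X^i$ and
$1-Y^i$ for all $i\ge1$. A function of $q$ attached to each $\fg$ will be
called {\it universal} if it is obtained from a single element of $\cR$ by
setting $X=q^u$, $Y=q^v$.

A {\it Bala--Carter label} is a simply laced Dynkin diagram $\Sigma$, not
necessarily connected, together with a distinguished nilpotent orbit of
the semisimple Lie algebra of type $\Sigma$, up to isomorphism. The label
of a nilpotent element is read in a minimal Levi subalgebra containing it.
A label may be carried by several orbits of $\fg$, or by none.

\begin{theorem}\label{orbits}
For every Bala--Carter label, the number of $\FF_q$-rational nilpotent
elements with this label in the split form of $\fg$, in good
characteristic, is universal. If $\Sigma$ has $k$ components, it is a
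Laurent polynomial in $q,X,Y$ divided by $\prod_{i=1}^k(1-X^i)(1-Y^i)$.
\end{theorem}

For example, the number of elements with label $2A_1$ is
{\small
\begin{equation}\label{twoA1}
q^{u}\,\frac{(q^{h-v}-1)(q^{h-u-v}-1)\prod_{i=0}^3(q^{h-iu}-1)}
{(q^u-1)(q^{2u}-1)(q^v-1)(q^{v-u}-1)}\;+\;(u\leftrightarrow v),
\end{equation}}
where the apparent pole at $u=v$ cancels.

A class function $\psi$ on $W$ defines an almost character of the split
group $G(\FF_q)$, which is a linear combination of unipotent characters.
Its degree is the {\it fake degree}
$$R_\psi(q)=\frac{\prod_i(1-q^{d_i})}{|W|}\sum_{w\in W}
\frac{\psi(w)}{\det(1-qw)},$$
and the degrees of the unipotent characters are recovered from fake degrees
by Lusztig's Fourier transform \cite[Chapters 12, 13]{carter}. Let
$\Emb(\Sigma)$ be the set of isomorphisms from the root system of type
$\Sigma$ onto a parabolic subsystem of $\Phi$. For an automorphism $b$ of
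the former, let
$$\Fix_{\Sigma,b}(w)=\#\{\varphi\in\Emb(\Sigma):\ w\varphi=\varphi b\}.$$
A {\it stable class function} is a polynomial in the functions
$\Fix_{\Sigma,b}$ and $w\mapsto\tr(w^\ell|\ft)$. It is defined on all the
groups $W$ at once, like a character polynomial on the symmetric groups
\cite{CEF}. The characters of all Schur functors of $\ft$ and of the
permutation module $\CC[\Phi]$ are stable. Any given class function of
type $E_6$, $E_7$ or $E_8$ extends to a stable one (take $\Sigma$ of the
same type as $\Phi$).

\begin{theorem}\label{characters}
The fake degree of every stable class function is universal.
\end{theorem}

The simply laced algebras lie on three lines of Vogel's plane, so they do
not determine an interpolating function. The point of the proofs is that
they construct one, as an Euler characteristic on a space of singular plane
curves which does not depend on $\fg$. As consequences,
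\begin{itemize}
\item the exponents in the formulas of \cite{LMW} for rational points
appear as weights of monomials $x^iy^j$, and product formulas occur when a
localization sum has a single nonzero term (\S\ref{exc}),
\item the number of parabolic subsystems of any given type is a
homogeneous rational function of $\alpha,\beta,\gamma$, with a prescribed
denominator (Corollary \ref{count}),
\item the normalized counting functions remain valid for all
quasi-homogeneous isolated curve singularities, and this determines them
(Proposition \ref{beyond}).
\end{itemize}
We do not treat the non simply laced algebras. We evaluate the universal
functions in closed form only in the cases of \S\ref{explicit}. In
particular we do not derive all the product expressions listed in
\cite{LMW}.

\subsection{Earlier work}
Universal formulas have mostly been found one family at a time, for
instance for Cartan powers of the adjoint representation \cite{LMuniv},
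for Casimir eigenvalues \cite{MSV} and for the Hilbert series of the
minimal orbit \cite{MV}. Deligne \cite{del} and Vogel \cite{vog} proposed
to explain such formulas by interpolating tensor categories. For the first
two rows of Freudenthal's square the natural candidates exist at only
finitely many points, as announced by Thurston and proved by Westbury
\cite{west}. Our argument uses no such category.

The formula (\ref{degrees}) below is classical, see \cite{ksaito}, and
relations between Vogel's plane and the McKay correspondence are discussed
in \cite{KM}. The universality of the cohomology classes of
multisingularity loci is due to Kazarian \cite{kaz}. It was approached
through Hilbert schemes by Li and Tzeng \cite{LT}, Rennemo \cite{ren} and
Ohmoto \cite{ohm}, and we follow that approach, in $K$-theory. Deducing
smoothness from versality is as in \cite{shende}. Evaluating a Thom
polynomial on the weights of a singularity is the basic step of
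Rim\'anyi's method \cite{rim}.

\subsection{Vogel's parameters and simple curves}\label{curves}
Give $x$ and $y$ the weights $u$ and $v$. Then the simple curve
singularity $f_0$ of the same type as $\fg$ is homogeneous of degree $h$:
$$\begin{array}{rccccc}
\fg & \fsl_n & \fso_{2n} & \fe_6 & \fe_7 & \fe_8\\
(u,v) & (1,n/2) & (2,n-2) & (3,4) & (4,6) & (6,10)\\
h & n & 2n-2 & 12 & 18 & 30\\
f_0 & x^n+y^2 & x^{n-1}+xy^2 & x^4+y^3 & x^3y+y^3 & x^5+y^3
\end{array}$$
(When $v$ is not an integer we pass to the double cover of $\CC^*$.)
Choose a monomial basis of the Jacobian algebra of $f_0$, with span $B_0$,
and let $B=f_0+B_0$. These monomials have degree less than $h$, so by
induction on the degree
\begin{equation}\label{versal}
\CC[x,y]=B_0+(\partial_xf,\partial_yf)\qquad\text{for all } f\in B.
\end{equation}
Let $\cX\to B$ be the family of surfaces $z^2=f(x,y)$. We identify $\ft$
with its dual, and use the following results of Brieskorn, Grothendieck,
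Looijenga and Slodowy \cite{bri,loo,slo}.

\smallskip
(a) There is a $\CC^*$-equivariant isomorphism $B\simeq\ft/W$. The
pull-back of $\cX$ to $\ft$ has a simultaneous resolution, which is a
topologically trivial family.

(b) Off the discriminant, the second cohomology of the fibers is the local
system defined by the reflection representation, and the vanishing cycles
are the roots. Suppose that $\xi\in\ft$ maps to $f\in B$, and let
$\Phi_\xi$ be the set of roots orthogonal to $\xi$. The singular points of
$f=0$ are simple, and their systems of vanishing cycles are the irreducible
components of $\Phi_\xi$. The second cohomology of the surface $z^2=f$ is
the orthogonal of $\Phi_\xi$ in $\ft$.

\smallskip
We write $[m]=1-q^m$. When $m$ is a linear expression in $u,v$, we regard
this as an element of $\cR$, with $q^u=X$, $q^v=Y$ and $q^{h/2}=XY/q$. By
(a) and the symmetry of the Jacobian algebra,
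\begin{equation}\label{degrees}
\sum_iq^{d_i}=q^2\,\frac{[h-u][h-v]}{[u][v]}.
\end{equation}

\section{From nilpotent orbits to root subsystems}

\subsection{The basic sums}
Fix a simply laced diagram $\Sigma$, possibly empty, of rank $\rho$, with
components $\Sigma_1,\dots,\Sigma_k$ and automorphism group $\Gamma$. For
$\varphi\in\Emb(\Sigma)$, let $\ft^\varphi$ be the orthogonal of the image
of $\varphi$. The stabilizer $W_\varphi$ of $\varphi$ acts on
$\ft^\varphi$ as a reflection group, by Steinberg's theorem.

A root outside the image of $\varphi$ restricts to a weight $\mu$ of
$\Sigma$, whose values on the simple roots are $0$ or $\pm1$. There are
finitely many such weights. For $\mu\ne0$, let $\Phi_\mu(\varphi)$ be the
set of those roots which restrict to $\mu$, and let $m_\mu(\varphi)$ be
their number.

Let $\theta\in\Gamma$, let $c=(c_\mu)$ be a $\theta$-invariant family of
integers, and let $\lambda$ be a partition. We define
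$$Z(\theta,c,\lambda)=\frac{\prod_i[d_i]}{|W|}
\sum_{w\varphi=\varphi\theta}q^{\sum_\mu c_\mu m_\mu(\varphi)}\,
\frac{\prod_i\tr(w^{\lambda_i}|\ft^\varphi)}{\det(1-qw|\ft^\varphi)},$$
the sum being over pairs $(w,\varphi)\in W\times\Emb(\Sigma)$. The next
statement is proved in \S\ref{strata}. In the rest of this section we
deduce the two theorems from it.

\begin{proposition}\label{master}
(1) The function $Z(\theta,c,\emptyset)$ is universal. It is a Laurent
polynomial divided by $\det(1-X\theta)\det(1-Y\theta)$, where $\theta$
acts on $\CC^k$ as it permutes the components of $\Sigma$.

(2) The function $Z(\theta,0,\lambda)$ is universal.
\end{proposition}

\subsection{Rational points}\label{points}
\begin{proof}[Proof of Theorem \ref{orbits}]
Let $(\Sigma,\cO_\Sigma)$ be a label, and $\Gamma'\subset\Gamma$ the
stabilizer of $\cO_\Sigma$. By the Bala--Carter--Pommerening
classification, the orbits $\cO$ with this label correspond to the orbits
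of $W\times\Gamma'$ in $\Emb(\Sigma)$.

Let $\varphi$ correspond to $\cO$, with Levi subgroup $L$, and let
$e\in\cO$ be a rational distinguished element of the Lie algebra of $L$.
The connected center of $L$ is a split maximal torus of the centralizer
$K$ of $e$. Its normalizer in $K$ acts on it through the stabilizer of
$L\cdot e$ in $N_G(L)/L$, that is, through the stabilizer $N_\varphi$ of
$\varphi$ in $W\times\Gamma'$. Lang's theorem and the order formula for
connected groups now give (see \cite{BP}; $K$ need not be connected)
\begin{equation}\label{bp}
|\cO(\FF_q)|=q^{\dim\cO}\;\frac{\prod_i(1-q^{-d_i})}{|N_\varphi|}
\sum_{w\in N_\varphi}\frac1{\det(1-q^{-1}w|\ft^\varphi)}.
\end{equation}
Let $H$ be the dominant semisimple element of an $\fsl_2$-triple for
$\cO_\Sigma$. It is fixed by $\Gamma'$. The dimension of $\cO$ is the
number of roots whose value on $\varphi(H)$ is neither $0$ nor $1$. Hence
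$$\dim\cO=\dim\cO_\Sigma-\sum_\mu c_\mu m_\mu(\varphi),$$
where $c_\mu=0$ if $\mu(H)\in\{0,1\}$ and $c_\mu=-1$ otherwise. Summing
(\ref{bp}) over the orbits, we get
$$\sum_\cO|\cO(\FF_q)|=\frac{q^{\dim\cO_\Sigma}}{|\Gamma'|}
\sum_{\theta\in\Gamma'}Z(\theta,c,\emptyset)(q^{-1}).$$
The ring $\cR$ is stable under inversion of $q,X,Y$, and
$\det(1-X\theta)$ divides $\prod_{i\le k}(1-X^i)$. So Proposition
\ref{master} (1) applies.
\end{proof}

\subsection{Unipotent characters}
\begin{proof}[Proof of Theorem \ref{characters}]
The linear span of the functions $\Fix_{\Sigma,b}$ is closed under
products, with structure constants independent of $\fg$. Indeed, the images
of two embeddings $\varphi,\varphi'$ span a parabolic subsystem, whose type
$\Sigma''$ has bounded rank. We can write $\varphi=\varphi''\iota$ and
$\varphi'=\varphi''\iota'$ with $\varphi''\in\Emb(\Sigma'')$, uniquely up
to an automorphism of the root system $\Sigma''$. The conditions
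$w\varphi=\varphi b$ and $w\varphi'=\varphi'b'$ then mean that
$w\varphi''=\varphi''b''$, for an automorphism $b''$ with
$b''\iota=\iota b$ and $b''\iota'=\iota'b'$. There is at most one such
$b''$.

So we may suppose that
$\psi(w)=\Fix_{\Sigma,b}(w)\prod_i\tr(w^{\lambda_i}|\ft)$. If
$w\varphi=\varphi b$, then
$$\tr(w^\ell|\ft)=\tr b^\ell+\tr(w^\ell|\ft^\varphi),\qquad
\det(1-qw)=\det(1-qb)\det(1-qw|\ft^\varphi).$$
Write $b=\theta w_0$, with $\theta\in\Gamma$ and $w_0$ in the Weyl group
of $\Sigma$. This group embeds in $W$ through $\varphi$ and acts trivially
on $\ft^\varphi$. We can therefore replace the condition
$w\varphi=\varphi b$ by $w\varphi=\varphi\theta$, without changing the
restrictions to $\ft^\varphi$ which occur. Thus $\det(1-qb)R_\psi$ is a
linear combination of the $Z(\theta,0,\lambda')$, where $\lambda'$ consists
of some of the parts of $\lambda$, with coefficients independent of $\fg$.
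Since $\det(1-qb)$ is invertible in $\cR$, Proposition \ref{master} (2)
applies.
\end{proof}

\section{The universal strata}\label{strata}

\subsection{A desingularization}
Fix $\Sigma$ and an integer $j\ge0$, and let $n=k+j$. Suppose that a curve
$f=0$ has a singularity of type $\Sigma_i$ at $p$. A {\it marking} is an
isomorphism from the root system $\Sigma_i$ to the system of vanishing
cycles of $z^2=f$ at this point, modulo the Weyl group. By finite
determinacy there is an integer $N$, depending only on $\Sigma$, such that
the type and the markings only depend on $f$ modulo $\fm_p^N$.

To distinct points $p_1,\dots,p_n$ of the plane we associate the ideal
$\prod_i\fm_{p_i}^N$. Let $\cH\subset(\CC^2)^n\times\Hilb(\CC^2)$ be the
closure of the graph of this map. It is projective over $(\CC^2)^n$. Let
$E\to\cH$ be the vector bundle whose fiber at an ideal $I$ is $\CC[x,y]/I$.
Let $S^\circ$ parametrize the following data:
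\begin{itemize}
\item distinct points $p_1,\dots,p_n$, and a polynomial $f$ modulo
$\prod_i\fm_{p_i}^N$,
\item for $i\le k$, a marking of $f$ at $p_i$, where $f=0$ is required to
have a singularity of type $\Sigma_i$,
\item for $i>k$, a nonzero number $z_i$ such that $z_i^2=f(p_i)$.
\end{itemize}
This is a finite \'etale cover of a smooth locally closed subvariety of
$E$, of codimension $\rho+2k$. Normalize the closure of this subvariety in
$S^\circ$. Let $S$ be the canonical resolution of the result, such that the
boundary $S\setminus S^\circ$ is a divisor with simple normal crossings.
The map $S\to E$ is proper. We denote the image of $s\in S$ by
$(I_s,\tau(s))$, where $\tau(s)\in\CC[x,y]/I_s$.

The canonical resolution commutes with smooth morphisms and with local
analytic isomorphisms \cite{BM,kol}. So $S$ is acted on by $\Gamma$, by the
group $\fS_j\ltimes(\ZZ/2)^j$, which permutes the last $j$ points and
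changes the signs of the $z_i$, and by the torus $T=(\CC^*)^3$, which
rescales $x,y,z$. We denote the characters of the functions $x,y,z$ by
$X,Y,XY/q$.

Moreover, the part of $S$ where all the $p_i$ belong to an open subset of
$\CC^2$ only depends on this subset as a complex manifold. Therefore
{\sl the local flow of any vector field of the plane lifts to $S$}, and
preserves each stratum of the boundary.

\smallskip
For a finite dimensional affine space $\cA$ of polynomials, let
$$U_\cA=\{(s,f)\in S\times\cA:\ f\equiv\tau(s)\bmod I_s\},$$
and let $U_\cA^\circ$ be the preimage of $S^\circ$. The projection
$\pi:U_\cA\to(\CC^2)^n\times\cA$ is proper. We will take for $\cA$ either
$B$, or the space $\cP_d$ of polynomials of degree at most $d$, in which
case we write $U_d$. We always suppose $d$ so large that $\cP_d$ surjects
onto each $\CC[x,y]/I_s$. Then $U_d\to S$ is an affine bundle.

\begin{proposition}\label{transverse}
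For $\cA=B$ or $\cP_d$, the section $f-\tau(s)$ of the pull-back of $E$ to
$S\times\cA$ is transverse to the zero section. This remains true over each
stratum of the boundary. In particular $U_\cA$ is smooth and $U_\cA^\circ$
is dense in it. If $\cA\subset\cP_{d'}$, then $U_{d'}$ and its boundary
strata are transverse to $(\CC^2)^n\times\cA$.
\end{proposition}

\begin{proof}
Only the case of $B$ needs an argument. Let $(s,f)\in U_B$, and let $\zeta$
be a polynomial vector field. If we transport both $s$ and the germ of $f$
by the flow of $\zeta$, the section remains zero. So if we move $s$ alone,
the derivative of the section is $\zeta(f)$ modulo $I_s$. This motion is
tangent to the stratum of $s$. The image of the derivative thus contains
the images of $(\partial_xf,\partial_yf)$ and of $B_0$ in $\CC[x,y]/I_s$,
and it is everything by (\ref{versal}).
\end{proof}

Let $V_\cA$ be the Stein factorization of $\pi$. It is normal and finite
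over $(\CC^2)^n\times\cA$, and $U_\cA\to V_\cA$ is a resolution. Let
$\cX_\varphi=\cX\times_B\ft^\varphi$, and let $\cX_\varphi^j$ be its
$j$-th fiber power over $\ft^\varphi$.

\begin{proposition}\label{VB}
There is an isomorphism, compatible with $\CC^*$ and with the finite
groups above,
$$V_B\simeq\Big(\coprod_{\varphi\in\Emb(\Sigma)}\cX_\varphi^j\Big)\Big/W.$$
For $j=0$ this is a disjoint union of affine spaces $\ft^\varphi/W_\varphi$.
\end{proposition}

\begin{proof}
By transversality $U_B^\circ$ has pure dimension $r-\rho+2j$. By (b), the
curves in $B$ having the singularities $\Sigma$ and at least one more form
a set of dimension less than $r-\rho$. So on a dense open subset of
$U_B^\circ$, the curve has no other singularity than $p_1,\dots,p_k$. By
(b) again, such a curve with its markings is the same thing as a $W$-orbit
of pairs $(\varphi,\xi)$ for which $\Phi_\xi$ is the image of $\varphi$.
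The pairs $(p_i,z_i)$, $i>k$, are points of the surface $z^2=f$. This
identifies dense open subsets of the two sides.

The right hand side is normal, because $\cX^j_\varphi\to\ft^\varphi$ is
flat with normal fibers. The coordinates of $p_1,\dots,p_k$ are integral
over $B$, since the critical locus of the family is finite over $B$. They
therefore extend to it as regular functions. Both sides are now normal and
finite over $(\CC^2)^n\times B$, so they coincide.
\end{proof}

\subsection{Universal classes}
Let $\cF$ be a bounded complex of coherent sheaves on
$(\CC^2)^n\times\cP_d$. Suppose that it is equivariant for $T$, and for a
finite group which acts on this space by permuting the points. The weights
of the coordinates lie in an open half space, so we can define
$$\ch(\cF)=\chi(\cF)/\chi(\cO_{\cP_d}),$$
where $\chi$ is the equivariant Euler characteristic. Choose a finite
equivariant resolution by free modules $K_i\otimes\cO$. The value of
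$\ch(\cF)$ at an element $g$ of the finite group is
\begin{equation}\label{ch}
\frac{\sum_i(-1)^i\tr(g|K_i)}{\det(1-Xg|\CC^n)\det(1-Yg|\CC^n)}\in\cR,
\end{equation}
the traces being graded by $T$. It does not change under derived
restriction to a smaller $\cP_d$.

Now let $\fg$ be given, and take $d$ such that $B\subset\cP_d$. The one
parameter subgroup $X=q^u$, $Y=q^v$ of $T$ preserves $B$, and acts on its
coordinates with weights $d_i$. By restricting the free resolution we get
\begin{equation}\label{special}
\prod_i[d_i]\cdot\chi\big(\cF|^L_{(\CC^2)^n\times B}\big)
=\ch(\cF)\big|_{X=q^u,\;Y=q^v}.
\end{equation}
So a system of complexes $\cF_d$, compatible with derived restriction,
defines a universal function.

\subsection{Dimensions of orbits}
In this subsection $j=0$. The product of the roots in $\Phi_\mu(\varphi)$
is a nonzero polynomial of degree $m_\mu(\varphi)$ on $\ft^\varphi$. These
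products define a function $D_\mu$ on $V_B$. The next result shows that the
numbers $m_\mu(\varphi)$, and with them the dimensions of the orbits, are
weights of line bundles on $S$. It plays the role of the linear dimension
formulas of \cite{LMW}.

\begin{proposition}\label{divisor}
There are divisors $\Delta_\mu$ on $S$, supported on the boundary and
permuted by $\Gamma$ like the weights $\mu$, such that for every $\fg$ the
pull-back of $\Delta_\mu$ to $U_B$ is the divisor of $D_\mu$.
\end{proposition}

\begin{proof}
Consider a point of $V_d$ over $(p_1,\dots,p_k,f)$, where the $p_i$ need
not be distinct. Call it {\it simple} if $f=0$ has simple singularities at
the $p_i$, and $\cP_d$ is a versal deformation of this multigerm. This is
an open condition.

Near a simple point, the family is induced by a submersion from $\cP_d$ to
the miniversal base $\ft'/W'$ of the multigerm, whose root system $\Phi'$
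may be reducible. Normalization commutes with smooth base change. So, as in
Proposition \ref{VB}, $V_d$ is locally the pull-back of a space
$\ft'^{\varphi}/W'_\varphi$, for some embedding $\varphi$ of $\Sigma$ in
$\Phi'$. In particular it is smooth, and it carries the divisor of the
function $D_\mu$ formed with $\Phi'$.

These local divisors glue. Indeed, at a general point of a component of one
of them, the vanishing cycles at the $p_i$ form a root system $\Phi''$ of
rank $\rho+1$, and the nearby markings define an embedding of $\Sigma$ in
$\Phi''$. The roots outside $\Phi''$ contribute invertible factors. So the
multiplicity of this component is the order of vanishing at the origin of
the function $D_\mu$ formed with $\Phi''$, and this involves no choice.

The same local description holds for any subfamily which is still versal.
Our divisor is therefore compatible with a change of $d$. By
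(\ref{versal}), all the points of $V_B$ map to simple points, and the
pull-back of our divisor to $V_B$ is the one constructed in the same way
from $B$. It is the divisor of $D_\mu$: a root of $\Phi_\mu(\varphi)$ which
vanishes at $\xi\in\ft^\varphi$ is not orthogonal to the image of
$\varphi$, hence is a vanishing cycle at one of the $p_i$.

Finally, pull back our divisor to the preimage in $U_d$ of the simple
locus. It does not meet $U_d^\circ$, where $\Phi'$ is the image of
$\varphi$. Since $U_d\to S$ is an affine bundle, it is a combination of the
preimages of the boundary components of $S$. This assigns a coefficient,
independent of $d$, to each boundary component whose preimage meets the
simple locus for some $d$. We give the other components the coefficient
zero. The construction is compatible with $\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{master} (1)]
The line bundle $\cO_S(-\sum c_\mu\Delta_\mu)$ is equivariant for $T$ and
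$\theta$. Pull it back to $U_\cA$, and let $\cF_\cA$ be its derived direct
image by $\pi$. By Proposition \ref{transverse} and base change, the
$\cF_d$ are compatible with derived restriction, and restrict to $\cF_B$.

On $U_B$ our line bundle is generated by the $\theta$-invariant rational
function $\prod D_\mu^{c_\mu}$. Since $V_B$ is smooth, the derived direct
image of $\cO_{U_B}$ on $V_B$ is $\cO_{V_B}$. Hence the only cohomology of
$\cF_B$ is
$$\Big(\bigoplus_{\varphi}\ \prod_\mu D_\mu^{c_\mu}\cdot
\CC[\ft^\varphi]\Big)^W.$$
By Molien's formula, the graded trace of $\theta$ on this space is
$Z(\theta,c,\emptyset)/\prod_i[d_i]$. We conclude by (\ref{ch}) and
(\ref{special}).
\end{proof}

\subsection{Powers of the reflection representation}
We now use the $j$ points on the surfaces, whose cohomology contains the
reflection representation. To convert this cohomology into coherent
sheaves we use M. Saito's Hodge modules. We need the decomposition theorem
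\cite[5.3.1]{sa1} and two other facts. The graded de Rham complex
$\Gr^F\DR$ commutes with projective direct images \cite[2.3.7]{sa1}. The
restriction of a Hodge module to a non-characteristic smooth subvariety is,
up to a shift, a Hodge module, and for the underlying left modules its
$\Gr^F$ is the derived restriction of $\Gr^F$ \cite[2.25]{sa2}.

All our modules will be minimal extensions of local systems with finite
monodromy. If such a module $M$, seen as a right module, has support of
dimension $D$, we let
$$\Xi(M)=\sum_{m\ge0}t^m\,\chi(\Gr^F_{m-D}\DR M).$$
For the constant module on a smooth variety this is
$\sum_m(-t)^m\chi(\Omega^{D-m})$. On a vector space with a linear action,
it is the product of $\sum_mt^m\chi(\Gr^F_{m-D}M)$ and of
$\sum_i(-t)^i\Lambda^i\Theta$, where $\Theta$ is the tangent space.

\begin{proof}[Proof of Proposition \ref{master} (2)]
Let $j=|\lambda|$, and let $\sigma\in\fS_j$ have cycle type $\lambda$. Push
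the intersection cohomology module of $V_\cA$ forward to
$(\CC^2)^n\times\cA$. Let $M_\cA$ be the summand on which each of the $j$
sign changes acts by $-1$. We compute the value of $\Xi(M_B)$ at
$(\theta,\sigma)$ in two ways.

\smallskip\noindent{\sl First computation}.
Let $\cA\subset\cP_d$ be $B$ or a smaller space $\cP_{d'}$. Consider the
direct images $\pi_!\CC$ and $R\pi_*\CC$ of the constant sheaf of
$U_d^\circ$. A covector in their characteristic varieties annihilates the
image of a tangent space to $U_d$ or to a boundary stratum, because $\pi$
is proper on $U_d$. By Proposition \ref{transverse}, the subvariety
$(\CC^2)^n\times\cA$ is non-characteristic for both. So restriction
commutes with both direct images and, up to a shift, with perverse
cohomology and images. As $\pi$ is quasi-finite on $U_d^\circ$, the direct
image of the intersection complex of $V_d$ is the image of the natural map
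between their middle perverse cohomology sheaves. It follows that $M_d$
restricts to $M_\cA$.

Hence, for each $m$, the sheaves $\Gr^F_{m-D}M_\cA\otimes\omega_\cA^{-1}$
are compatible with derived restriction, and (\ref{special}) applies to
them. The tangent space of $B$ contributes the factor
$\prod_i(1-tq^{-d_i})$. Its coefficients are polynomials in the power sums
of the $q^{-d_i}$, so they are universal by (\ref{degrees}). We conclude
that {\sl each coefficient of the series $\Xi(M_B)/\chi(\omega_B)$ in $t$
is universal}.

\smallskip\noindent{\sl Second computation}.
Fix $\varphi$. Let $\cL$ be the part of the intersection cohomology module
of $\cX_\varphi$ which is odd under $z\mapsto-z$, seen on
$\CC^2\times\ft^\varphi$. It is equivariant for those $w\in W$ such that
$w\varphi\in\varphi\Gamma$. By the decomposition theorem, it is a summand
of the direct image of the constant module of the simultaneous resolution,
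which is smooth over $\ft^\varphi$. So its characteristic variety contains
no nonzero covector coming from $\ft^\varphi$. Moreover its de Rham complex
relative to $\ft^\varphi$ has three graded pieces, which are summands of
the direct images of the relative forms of degrees $2,1,0$. We divide their
Euler characteristics by that of $\CC[\ft^\varphi]$, and write the result
as $\kappa=\kappa_0+t\kappa_1+t^2\kappa_2$.

Simple singularities are rational, so the first and the last piece are the
odd parts of $\omega_{\cX_\varphi/\ft^\varphi}$ and of $\cO_{\cX_\varphi}$.
The action of $w$ on these torsion free sheaves is the natural one, since
this is so on the smooth locus. They are free over
$\CC^2\times\ft^\varphi$, with generators $dx\wedge dy/z$ and $z$. Thus
$$\kappa_0=\frac{q}{[u][v]},\qquad \kappa_2=\frac{q^{h/2}}{[u][v]}.$$
Next, forget the filtration. The relative de Rham complex computes the odd
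part of the intersection cohomology of the fibers. By (a) this is a
constant local system, and by (b) its fiber is $\ft^\varphi$, in degree
two. (All of $H^2$ is odd, the quotient of the surface by the involution
being $\CC^2$.) The three pieces have cohomology with finite dimensional
weight spaces, so $\kappa_0+\kappa_1+\kappa_2$ is the character of
$\ft^\varphi$. Therefore
$$\kappa(w)=A+t\,\tr(w|\ft^\varphi),\qquad
A=\frac{(1-t)(q-tq^{h/2})}{[u][v]}.$$

The restriction of $\cL^{\boxtimes j}$ to $(\CC^2)^j\times\ft^\varphi$ is
non-characteristic. It is a summand of the direct image from the $j$-th
fiber power of the simultaneous resolution, which is smooth over
$\ft^\varphi$. So the support of each of its simple summands dominates
$\ft^\varphi$. By the K\"unneth formula on a general fiber, it is the part
of the intersection cohomology module of $\cX_\varphi^j$ which is odd in
each $z_i$. Its graded relative de Rham complex is the $j$-th derived
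tensor power of that of $\cL$ over $\ft^\varphi$. The normalized trace of
$(w,\sigma)$ on it is
$$\prod_i\big(A^{(\lambda_i)}+t^{\lambda_i}
\tr(w^{\lambda_i}|\ft^\varphi)\big),$$
where $A^{(\ell)}$ is obtained from $A$ by raising $t,q,X,Y$ to the power
$\ell$.

By Proposition \ref{VB}, we obtain $M_B$ from these modules by a finite
direct image, a sum over $\varphi$, and taking $W$-invariants. The trace of
$w$ on the sections of $\omega_{\ft^\varphi}$ is
$(-1)^{r-\rho}/\det(1-q^{-1}w|\ft^\varphi)$, while
$\chi(\omega_B)=(-1)^r/\prod_i[-d_i]$. So the value of
$\Xi(M_B)/\chi(\omega_B)$ at $(\theta,\sigma)$ is
{\small $$(-1)^\rho\,\frac{\prod_i[-d_i]}{|W|}\sum_{w\varphi=\varphi\theta}
\frac{\det(1-tq^{-1}w|\ft^\varphi)}{\det(1-q^{-1}w|\ft^\varphi)}
\prod_i\big(A^{(\lambda_i)}+t^{\lambda_i}
\tr(w^{\lambda_i}|\ft^\varphi)\big).$$}

\smallskip\noindent{\sl Conclusion}.
This series has universal coefficients for every $\lambda$, and so do the
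$A^{(\ell)}$. Expand the last product. By induction on the number of parts
of $\lambda$, the series obtained by deleting all the $A^{(\lambda_i)}$
also has universal coefficients. Its coefficient of $t^j$ is
$(-1)^\rho Z(\theta,0,\lambda)(q^{-1})$.
\end{proof}

\section{Explicit formulas}\label{explicit}

\subsection{Collapsings}
Take $j=0$. We denote by $\tilde F_\Sigma\in\cR$ the value of
$\ch(R\pi_*\cO_{U_d})$ at the identity, and by $F_\Sigma$ its average over
$\Gamma$. By \S\ref{points}, for any $\Gamma$-invariant label with diagram
$\Sigma$, the sum of the numbers $q^{-\dim\cO}|\cO(\FF_q)|$ is
$F_\Sigma(q^{-1})$. The function $\tilde F_\Sigma$ corresponds to replacing
each $N_\varphi$ by the reflection group $W_\varphi$, and summing over the
$W$-orbits in $\Emb(\Sigma)$.

The direct image of the structure sheaf does not depend on the choice of a
resolution, and quotient singularities are rational. So we may compute
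$\tilde F_\Sigma$ on any equivariant resolution of $V_d$, and $F_\Sigma$ on
any equivariant resolution of $V_d/\Gamma$. Often a vector bundle will do.
Let $\fm=(x,y)$ and $J=(y,x^2)$, and for a monomial ideal $I$ let
$$e(I)=\prod_{x^iy^j\notin I}[h-iu-jv].$$

\begin{proposition}\label{formulas}
We have
$$F_{A_1}=\frac{e(\fm^2)}{[u][v]},\qquad
F_{D_4}=\frac{e(\fm^3)}{[u][v]},\qquad
\tilde F_{A_2}=\frac{e(\fm^3)}{[u][v][u-1][v-1]},$$
$$F_{2A_1}=\frac{e(J^2)}{[u][2u][v][v-u]}+(u\leftrightarrow v).$$
For the diagrams in the table below,
$$F_\Sigma=\frac{e(I_\Sigma)}{[u][v][v-u]}+(u\leftrightarrow v).$$
$$\begin{array}{llll}
A_2 & (y^2,x^2y,x^3)\hspace{2cm} & E_6 & (y^3,x^2y^2,x^3y,x^4)\\
A_3 & (y^2,x^2y,x^4) & E_7 & (y^3,x^2y^2,x^3y,x^5)\\
D_5 & (y^3,xy^2,x^3y,x^4) & E_8 & (y^3,x^2y^2,x^4y,x^5)\\
D_6 & (y^3,xy^2,x^3y,x^5) & &
\end{array}$$
\end{proposition}

\begin{proof}
Each $I_\Sigma$ is a sum of products of powers of $\fm$ and $J$. So it only
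depends on the origin and on the tangent line $y=0$. By the normal forms, a
germ of type $\Sigma$ with this line as its multiple tangent belongs to
$I_\Sigma$, and a general element of $I_\Sigma$ is of this type. Letting
the point and the line vary, we obtain a subbundle of the trivial bundle
$\cP_d$ over $\CC^2\times\PP^1$, which resolves $V_d/\Gamma$. The base has
two fixed points. At the first one the cotangent weights are $u,v,v-u$, and
the Koszul complex of the subbundle has character $e(I_\Sigma)$. The
localization formula gives the result.

For $A_1$ and $D_4$ we use the ideals $\fm_p^2$ and $\fm_p^3$ over $\CC^2$.
For $2A_1$ we use the squares of the ideals parametrized by
$\Hilb^2(\CC^2)$, whose cotangent weights at $J$ are $u,2u,v,v-u$. Finally,
a marking of a cusp is a square root of its quadratic part. So for $A_2$,
the variety $V_d$ is the affine space of triples formed by a point $p$, a
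linear form, and an element of $\fm_p^3\cap\cP_d$. The coefficients of the
linear form have weights $h/2-u=v-1$ and $h/2-v=u-1$.
\end{proof}

The orbits with label $2A_1$ have dimension $4h-4u-4$, except for the orbit
$(3,1^{2n-3})$ of $\fso_{2n}$. This one has dimension $4h-4v-4$ and
$q^{n-2}(q^n-1)(q^{2n-2}-1)$ points, and it accounts for the second term of
$F_{2A_1}$. This gives (\ref{twoA1}).

\subsection{The exceptional series}\label{exc}
The three lines of Vogel's plane which contain the algebras of types $A$,
$D$, $E$ have equations $h=2v$, $h=u+2v$ and $h=3v$. They express that
$y^2$, $xy^2$ or $y^3$ has degree $h$. On the last one $u=a/2+2$ and
$v=a+2$, and the numbers $h-iu-jv$ are as follows:
$$\begin{array}{c|cccccc}
 & 1 & x & x^2 & x^3 & x^4 & x^5\\ \hline
1 & 3a+6 & 5a/2+4 & 2a+2 & 3a/2 & a-2 & a/2-4\\
y & 2a+4 & 3a/2+2 & a & a/2-2 & & \\
y^2 & a+2 & a/2 & & & & \\
y^3 & 0 & & & & &
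\end{array}$$
One recognizes the exponents of \cite[\S2.4]{LMW}. The zero in the last row
means that {\sl a fixed point whose ideal does not contain $y^3$ contributes
nothing}. In Proposition \ref{formulas} this removes the second term in
every case but $A_2$. We get
{\small $$F_{E_6}=\frac{[a][3a/2][3a/2+2][2a+2][2a+4][5a/2+4][3a+6]}
{[a/2+2]},$$}
and the following quotients:
$$\begin{array}{lcl}
F_{E_6}/F_{A_1} & = & [a][a+2][3a/2][3a/2+2][2a+2],\\
F_{E_6}/F_{2A_1} & = & [a/2][a][a+2][a+4],\\
F_{E_6}/\tilde F_{A_2} & = & [a/2+1][a][a+1][3a/2],\\
F_{E_6}/F_{A_3} & = & [a/2][a][a+2],\\
F_{E_6}/F_{D_4} & = & [a][3a/2],\\
F_{E_6}/F_{D_5} & = & [a/2].
\end{array}$$
Up to signs and powers of $q$, these are the expressions that were
extracted from the tables in \cite{LMW}. Here no centralizer has been
computed. The orbits which do not come from $\fe_6$ obey the same rules.
For instance
$$F_{E_7}=[a-2]\,F_{E_6},\qquad F_{E_8}=[a-2][a/2-2]\,F_{E_6},$$
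and the new factors vanish exactly when the orbit is absent.

\medskip\noindent{\sl Example}. By (\ref{degrees}), the reflection
representation has fake degree $R_\ft=qF_{A_1}/[h]$. On the exceptional
line this is, up to a power of $q$, the first degree of \cite[\S2.5]{LMW}.
The odd functions on $\Phi$ form a module with character
$(\Fix_{A_1,1}-\Fix_{A_1,-1})/2$ and fake degree $qF_{A_1}/[2]$. The
complement of $\ft$ in it, of dimension $30$, $56$, $112$ in types $E_6$,
$E_7$, $E_8$, thus has fake degree
$$q^3\,\frac{[h-2][h-u][h-v]}{[2][u][v]}.$$

\subsection{Root subsystems}
\begin{corollary}\label{count}
For every $\Sigma$, of rank $\rho$ and with $k$ components, there is a
homogeneous polynomial $P_\Sigma$ of degree $\rho+2k$ such that for all
$\fg$,
$$\#\Emb(\Sigma)=\frac{P_\Sigma(\alpha,\beta,\gamma)}
{\alpha^\rho\beta^k\gamma^k}.$$
Consequently, for any function of the Gram matrix of $m$ roots, its sum
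over $\Phi^m$ is a universal rational function of Vogel's parameters.
\end{corollary}

\begin{proof}
The left hand side is the limit of $Z(1,0,\emptyset)/(1-q)^\rho$ as
$q\to1$. The numerator of $\tilde F_\Sigma$ in (\ref{ch}) is the class of a
complex supported in codimension $\rho+2k$. So it vanishes to that order at
the identity of $T$, and its term of that order gives $P_\Sigma$. For the
last claim, sort the $m$-tuples by the parabolic subsystem that they span.
\end{proof}

For example, the number of subsystems of type $D_4$ is
$$\frac{h(h-u)(h-v)(h-2u)(h-u-v)(h-2v)}{192\,uv},$$
which is $0$ for $\fsl_n$ and $3150$ for $\fe_8$.

\section{Beyond the simple singularities}

Let now $f_0$ be any isolated curve singularity which is homogeneous of
degree $h$ for positive integral weights $u,v$, and let
$\epsilon=u+v-h/2$. The singularity is simple exactly when $\epsilon>0$.
Define $B$ as in \S\ref{curves}. Its germ at $f_0$ is the miniversal
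deformation.

\begin{proposition}\label{beyond}
Take $j=0$. Near the fiber over $f_0$, the variety $U_B$ is a resolution of
the closure of the stratum of curves with marked singularities $\Sigma$.
The derived fiber of $\cO_{U_B}$ over $f_0$ has graded Euler characteristic
$\tilde F_\Sigma(t^\epsilon,t^u,t^v)$, and its $\Gamma$-invariant part has
graded Euler characteristic $F_\Sigma(t^\epsilon,t^u,t^v)$. These
properties determine $\tilde F_\Sigma$ and $F_\Sigma$.
\end{proposition}

\begin{proof}
The equality (\ref{versal}) holds for $f=f_0$. So the proof of Proposition
\ref{transverse} applies along the fiber over $f_0$. By base change, the
cohomology of the derived fiber is that of the derived restriction of
$R\pi_*\cO_{U_d}$ to $(\CC^2)^k\times\{f_0\}$. The one parameter subgroup
$(q,X,Y)=(t^\epsilon,t^u,t^v)$ fixes $f_0$, and we conclude by restricting
the free resolution in (\ref{ch}). The subgroups given by the curves
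$x^l+y^m$ have Zariski dense union in $T$, whence the last claim.
\end{proof}

The curves $x^m+y^3$ lie on the exceptional line, with
$$a=\frac{4(m-3)}{6-m}.$$
For $m=2,3,4,5$ we find the values $a=-1,0,2,8$ of
$\fsl_3,\fso_8,\fe_6,\fe_8$. For $m\ge6$ the monodromy group is infinite
and there is no finite root system, but the formulas of \S\ref{exc} still
describe the strata. In this sense the series is infinite.

\rem We end with a coincidence for which we have no explanation. Add a
third variable $s$, of weight $\alpha/2=-1$. Then $x^4s$ and $x^3s$ have
degree $h$ precisely for $a=1$ and $a=-2/3$, the parameters of $\ff_4$ and
$\fg_2$. More generally, take the product of the numbers $h-\deg M$ over
the nine monomials
$$M=x^2y,\ x^3y,\ x^2ys,\ x^3,\ x^4,\ x^5,\ x^3s,\ x^4s,\ x^3s^2.$$
With $\nu=3a+2$, it is a constant multiple of
$$(\nu-26)(\nu-14)(\nu-8)(\nu-5)(\nu-2)^2\,\nu\,(\nu+1)(\nu+2).$$
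This is, with its double root, the polynomial found by computer in
\cite{west} as an obstruction to interpolating the cubic Jordan algebras.
It suggests that the universal formulas for the Lie algebras themselves are
governed by the threefolds $z^2=f(x,y,s)$, as those of this paper are by
surfaces.

\end{document}
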